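\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Partial fractions and shapes of Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lindsey and Younsi describing the
plane sets which, together with their boundaries, can be approximated by
polynomial filled Julia sets and their boundaries. The proof uses the partial
fraction expansion of the reciprocal of a Fekete polynomial, followed by
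Harnack's inequality. It needs no capacity, equilibrium measure or Green's
function, and no approximation theorem. The same expansion also yields the
rate of approximation.
\end{abstract}

\maketitle

\section{Introduction}

Lindsey \cite{LIN} showed that every Jordan curve is a limit of polynomial
Julia sets in the Hausdorff distance $d$. Lindsey and Younsi then extended
this result to sets which need not be connected.

\begin{theorem}[Lindsey--Younsi {\cite[Theorem 1.2]{LY}}]
\label{thmCompact}
If $E \subset \C$ is nonempty and compact, $\C \setminus E$ is connected and
$\epsilon>0$, then some polynomial $P$ satisfies
$$d(E,\K(P))<\epsilon, \quad d(\partial E,\J(P))<\epsilon.$$
\end{theorem}

\noindent As usual, $P$ has degree at least two, its filled Julia set $\K(P)$
consists of the points whose orbits under $P$ do not tend to $\infty$, and its
Julia set is $\J(P):=\partial \K(P)$.

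They also determined all the sets for which this conclusion holds.

\begin{definition}
Following \cite{LY}, we call a nonempty set $S \subsetneq \C$
\textit{totally approximable} if for every $\epsilon>0$ there is a polynomial
$P$ with $d(S,\K(P))<\epsilon$ and $d(\partial S,\J(P))<\epsilon$.
\end{definition}

\begin{theorem}[Lindsey--Younsi {\cite[Theorem 1.4]{LY}}]
\label{thmMain}
For a nonempty set $S \subsetneq \C$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $S$ is totally approximable;
\item $S$ is bounded and $\C \setminus \inter(S)$ is connected.
\end{enumerate}
\end{theorem}

Theorem \ref{thmMain} contains Theorem \ref{thmCompact}, because
$\C \setminus \inter(E)$ is the closure of $\C \setminus E$. The purpose of
this paper is to give an elementary proof of Theorem \ref{thmMain}.

The difficulty is to find a polynomial which is small on a compact set $E$ and
large everywhere outside a given neighborhood of $E$. There are two solutions
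in \cite{LY}. The first uses the equilibrium measure, Frostman's theorem and
the equidistribution of Fekete points. The second, shorter one goes through
Hilbert's Lemniscate Theorem, which is derived there, as in
\cite[Section 5.5]{RAN}, from the existence of the Green's function,
Bernstein's Lemma and the Fekete--Szeg\H{o} theorem. The later treatments by
Bialas-Ciez, Kosek and Stawiska \cite{BKS} and by Bishop, Eremenko and
Lazebnik \cite{BEL} also rest on Green's functions. For rational maps one can
use Runge's theorem instead, as in \cite{FHLT}, but its polynomial version
does not apply to the complement of a neighborhood of $E$.

We keep the Fekete polynomials $Q_n$, normalized to have maximum modulus one
on $E$, and remove the potential theory. Partial fractions show that
$|Q_n|$ is at least a constant times $1/n$ away from $E$. Thus $\log|Q_n|$
becomes a positive harmonic function there once we add a constant of size
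$O(\log n)$. At one distant point this function is trivially of order $n$. By
Harnack's inequality, it is then of order $n$ on every compact set disjoint
from $E$.

The individual ingredients are known. Bounding Lagrange polynomials with
Fekete nodes from below by means of the interpolation formula goes back to
Leja \cite{LEJ} and Siciak \cite{SIC}, whose method is the basis of
\cite{BKS}. Our partial fraction expansion is that formula for the constant
function $1$. Harnack's inequality appears in \cite{RAN} and \cite{LY} too,
but there it is applied to the difference between the Green's function and
$\frac1n\log|Q_n|$, and the Fekete--Szeg\H{o} theorem is needed to see that
this difference tends to zero at $\infty$. The simplification here is that the
limit of $\frac1n\log|Q_n|$ never has to be constructed or identified. The
idea of mapping $E$ into a disk contained in $E$ is taken from \cite{LIN,LY},
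and our topological argument is a shortened form of \cite[Section 6]{LY}.

Section \ref{sec2} contains the estimates for Fekete polynomials. In Section
\ref{sec3}, we use them to place a filled Julia set between a compact set and
any of its neighborhoods. Section \ref{sec4} completes the proof of Theorem
\ref{thmMain}. Section \ref{sec5} is a supplement, not needed for that proof,
in which we recover the rate of approximation.

\section{Fekete polynomials}
\label{sec2}

Let $E$ be an infinite compact subset of the closed unit disk
$\overline{\D}(0,1)$, and write $\rho(z):=\dist(z,E)$. For $n \geq 2$, choose
$w_1,\dots,w_n \in E$ so that $\prod_{j<k}|w_j-w_k|$ is as large as possible.
These \textit{Fekete points} exist because $E$ is compact, and they are
distinct because $E$ is infinite. Put
$$q_n(z):=\prod_{j=1}^n (z-w_j), \qquad Q_n:=\frac{q_n}{\max_E|q_n|}.$$

\begin{lemma}
\label{lemBounds}
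For $z \in \C \setminus E$, we have
\begin{enumerate}[\rm(i)]
\item $|Q_n(z)| \geq (\rho(z)/2)^n$;
\item $|Q_n(z)| \geq \rho(z)/(2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each factor of $q_n$ has modulus at least $\rho(z)$ at $z$ and at most $2$ on
$E$. This gives (i).

Replacing $w_j$ by any $w \in E$ cannot increase the maximal product, so
$$|q_n(w)| \leq 2\prod_{k \neq j}|w-w_k| \leq 2\prod_{k \neq j}|w_j-w_k|
= 2|q_n'(w_j)| \qquad (w \in E).$$
In other words, $|Q_n'(w_j)| \geq 1/2$ for every $j$. Since the zeros of $Q_n$
are simple, expanding in partial fractions gives
$$\frac{1}{|Q_n(z)|}
= \left| \sum_{j=1}^n \frac{1}{Q_n'(w_j)(z-w_j)} \right|
\leq \frac{2n}{\rho(z)},$$
which is (ii).
\end{proof}

We use Harnack's inequality in its usual form \cite[Section 1.3]{RAN}: if $G$
is a connected open set and $L \subset G$ is compact, then there is $c>0$ such
that $u(z) \geq c\,u(w)$ for all $z,w \in L$ and all positive harmonic
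functions $u$ on $G$.

\begin{lemma}
\label{lemGrowth}
If $\C \setminus E$ is connected, then $|Q_n| \to \infty$ uniformly on every
compact set $L \subset \C \setminus E$.
\end{lemma}

\begin{proof}
We may assume that $L$ contains the point $5$. Cover $L$ by finitely many open
disks whose closures miss $E$, and join their centers by paths in
$\C \setminus E$. The disks and a thin neighborhood of the paths form a
connected open set $G \supset L$ on which $\rho>\delta$, for some
$\delta \in (0,1)$. The function
$$u_n:=\log \frac{2n|Q_n|}{\delta}$$
is harmonic on $G$, and it is positive there by Lemma \ref{lemBounds}(ii). As
$\rho(5) \geq 4$, Lemma \ref{lemBounds}(i) gives $u_n(5) \geq n\log 2$. By
Harnack's inequality, $u_n \geq cn\log 2$ on $L$, with $c>0$ independent of
$n$. Hence
$$\min_L |Q_n| \geq \frac{\delta\, 2^{cn}}{2n},$$
and the right-hand side tends to $\infty$.
\end{proof}

\section{Approximation by Julia sets}
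\label{sec3}

\begin{theorem}
\label{thmBetween}
Let $E$ be a compact set with nonempty interior and connected complement, and
let $U \supset E$ be open. Then there is a polynomial $P$ with
$$E \subset \K(P) \subset U.$$
\end{theorem}

\begin{proof}
After an affine conjugation, we may assume that
$\overline{\D}(0,r) \subset E \subset \overline{\D}(0,1)$ for some $r>0$. We
show that $P:=rQ_n$ works for all large $n$.

First, $P(E) \subset \overline{\D}(0,r) \subset E$, so $E \subset \K(P)$.

Next, if $|z| \geq 5$, then $\rho(z) \geq 4|z|/5$. Once $2^n r \geq 10$, Lemma
\ref{lemBounds}(i) gives
$$|P(z)| \geq 2^n r\,(|z|/5)^n \geq 2|z| \qquad (|z| \geq 5),$$
so the orbits of all these points tend to $\infty$. Finally, by Lemma
\ref{lemGrowth}, for large $n$ we have $|P| \geq 5$ on the compact set
$\overline{\D}(0,5) \setminus U$, so the orbits of its points tend to $\infty$
as well. Thus $\K(P) \subset U$.
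\end{proof}

\section{Characterization of totally approximable sets}
\label{sec4}

We now prove Theorem \ref{thmMain}. Write
$N_\epsilon(A):=\{z : \dist(z,A)<\epsilon\}$ and $X:=\C \setminus \inter(S)$,
and note that $\partial S \subset X$. Both directions use the following
consequence of the connectedness of disks:
\begin{equation}
\label{eqDisk}
\text{an open disk which meets a set $B$ but not $\partial B$ lies in
$\inter(B)$.}
\end{equation}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
Fix $\epsilon>0$ and let
$$A:=\{z : \dist(z,X) \geq \epsilon\},$$
a compact and possibly empty subset of $S$. Its complement is connected, being
the union of the connected set $X$ and of disks centered on $X$.

Since $\partial S$ is compact and nonempty, there is a nonempty finite set
$F \subset \partial S$ with $\partial S \subset N_\epsilon(F)$. Choose
$0<t<\epsilon/2$ so that the disks $\overline{\D}(a,2t)$, $a \in F$, are
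pairwise disjoint. They miss $A$, since $F \subset X$. Put
$$E:=A \cup \bigcup_{a \in F}\overline{\D}(a,t), \qquad
U:=N_\epsilon(S) \setminus \{a+2t : a \in F\}.$$
Then $E$ is a compact subset of the open set $U$ and has nonempty interior.
Its complement is connected, since a path in $\C \setminus A$ between two
points outside $E$ can be diverted around each $\overline{\D}(a,t)$ along a
slightly larger circle. Theorem \ref{thmBetween} therefore gives $P$ with
$E \subset \K(P) \subset U$. We have the following.

\begin{enumerate}[\rm(a)]
\item $\K(P) \subset U \subset N_\epsilon(S)$.
\item By \eqref{eqDisk}, $S \setminus N_\epsilon(\partial S) \subset A$. Hence
$S \subset A \cup N_{2\epsilon}(F) \subset N_{2\epsilon}(\K(P))$.
\item For $a \in F$, the segment $[a,a+2t]$ starts in $\K(P)$ and ends outside
it, so it meets $\J(P)$. Hence $\partial S \subset N_{2\epsilon}(\J(P))$.
\item If $z \in \K(P)$ and $\eta:=\dist(z,\partial S)>\epsilon$, then
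$\D(z,\eta) \subset \inter(S)$ by (a) and \eqref{eqDisk}, so
$z \in \inter(A) \subset \inter(\K(P))$. Hence every point of $\J(P)$ is at
distance at most $\epsilon$ from $\partial S$.
\end{enumerate}
Thus $d(S,\K(P)) \leq 2\epsilon$ and $d(\partial S,\J(P)) \leq 2\epsilon$. As
$\epsilon$ was arbitrary, (i) follows.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
For any polynomial $P$ of degree at least two, there is $R$ such that
$|P(z)| \geq 2|z|$ for $|z|>R$. Denoting the iterates by $P^m$, we get
\begin{equation}
\label{eqK}
\K(P)=\{z : |P^m(z)| \leq R \text{ for all } m \geq 0\}.
\end{equation}
So filled Julia sets are bounded, and therefore $S$ is bounded.

Suppose that $X$ is the union of two disjoint nonempty closed sets $Y$ and
$Z$. One of them, say $Z$, contains the exterior of a large disk. Then $Y$ is
compact and $\eta:=\frac12\dist(Y,Z)>0$. Let $V:=N_\eta(Y)$, and choose $P$
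with
$$d(S,\K(P))<\eta/2, \quad d(\partial S,\J(P))<\eta/2.$$

If $z \in \partial V$, then $\dist(z,X) \geq \eta$, so $z \in S$ and
$\dist(z,\partial S) \geq \eta$. The disk $\D(z,\eta/2)$ therefore meets
$\K(P)$ but not $\J(P)$, and $z \in \K(P)$ by \eqref{eqDisk}. Thus
$\partial V \subset \K(P)$. By \eqref{eqK} and the maximum principle, the
bounded open set $V$ lies in $\K(P)$, and so it misses $\J(P)$.

Now take $y \in \partial Y$. Points near $y$ which are not in $Y$ belong to
$\inter(S)$, while $y$ does not, so $y \in \partial S$. But
$\D(y,\eta) \subset V$ misses $\J(P)$, contradicting
$d(\partial S,\J(P))<\eta/2$. Hence $X$ is connected.
\end{proof}

This completes the proofs of Theorems \ref{thmMain} and \ref{thmCompact}.

\section{The rate of approximation}
\label{sec5}

Lemma \ref{lemBounds} also gives the quantitative result of \cite{LY}, whose
statement involves the Green's function. Let $E$ be a compact set with
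nonempty interior and connected complement. Assume that $E$ is
\textit{uniformly perfect}: for some $a>0$, it meets every annulus
$\{w : at \leq |w-z| \leq t\}$ with $z \in E$ and
$0<t<\operatorname{diam}(E)$.

Let $g$ be the Green's function of the complement of $E$ with pole at
$\infty$, extended by zero on $E$. It is continuous on $\C$, positive and
harmonic off $E$, and $g(z)-\log|z|$ is bounded near $\infty$. We quote the
known H\"older estimate for uniformly perfect sets (see for instance
\cite[Theorem 3.2]{KK}): there are $M,\alpha>0$ such that
\begin{equation}
\label{eqHolder}
g(z) \leq M \dist(z,E)^\alpha \qquad (z \in \C).
\end{equation}

Denote by $s_n(E)$ the infimum of those $s>0$ such that
$E \subset \K(P) \subset \{g \leq s\}$ for some polynomial $P$ of degree $n$.
Lindsey and Younsi proved that $s_n(E)=O(\log n/\sqrt{n})$
\cite[Theorem 1.5]{LY}. The better order below was obtained for lemniscates in
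\cite{SIC} and carried over to Julia sets in \cite{BKS}.

\begin{theorem}
For $E$ as above, there is a constant $C=C(E)$ such that
$$s_n(E) \leq C\,\frac{\log n}{n} \qquad (n \geq 2).$$
\end{theorem}

\begin{proof}
The quantity $s_n(E)$ is invariant under affine maps, so assume again that
$\overline{\D}(0,r) \subset E \subset \overline{\D}(0,1)$. The polynomial
$z^2$ shows that $s_2(E)$ is finite. Let $n \geq 3$ and $P:=rQ_n$. As before,
$E \subset \K(P)$.

Where $g=1/n$, we have $\rho \geq (Mn)^{-1/\alpha}$ by \eqref{eqHolder}, so
Lemma \ref{lemBounds}(ii) gives
$$\log|P|-ng \geq \log\frac{r}{2n(Mn)^{1/\alpha}}-1 \geq -B\log n,$$
with $B \geq 1$ depending only on $E$. The left-hand side is harmonic off $E$
and bounded near $\infty$, so by the minimum principle the same bound holds on
$\{g>1/n\}$. Also $g(w) \geq \log|w|$ for all $w$: this is trivial for
$|w| \leq 1$, and follows from the minimum principle for $|w|>1$.

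Put $s:=B\log n/(n-2)$, which exceeds $1/n$. If $g(z)>s$, then
$$g(P(z)) \geq \log|P(z)| \geq ng(z)-B\log n \geq 2g(z).$$
Iterating, we see that the orbit of $z$ tends to $\infty$. Hence
$\K(P) \subset \{g \leq s\}$, and $s_n(E) \leq s \leq 3B(\log n)/n$.
\end{proof}

\end{document}
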